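\documentclass[11pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}

\title{Interacting Langevin Diffusions:\\ Convergence To The Posterior By Gaussian Smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ensemble Kalman sampler is a derivative-free method for Bayesian inverse problems. Its mean-field limit is a Fokker--Planck equation preconditioned by the covariance of its own solution. Garbuno-Inigo, Hoffmann, Li and Stuart proved that, for a linear forward model, every solution of finite energy converges exponentially to the posterior, in entropy and in $L^1$. We give a short proof of this theorem. One affine map sends the solution at time $t$ and the posterior to the convolutions of the initial law and the posterior with the same Gaussian, whose covariance is $e^{2t}-1$ times the initial covariance. Jensen's inequality then gives convergence at the optimal rate. The proof uses no logarithmic Sobolev inequality, entropy dissipation identity, Riccati equation or lower bound on the evolving covariance. We also include a self-contained proof, along classical lines, of the same authors' conditional estimate for nonlinear models.
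\end{abstract}

\section{Problem Setting}

\subsection{Background}

Suppose that a parameter $u\in\R^d$ is observed through data $y=\G(u)+\eta$, with noise $\eta\sim\N(0,\Gamma)$ and prior $u\sim\N(0,\Gamma_0)$, both covariances being positive definite. Write $\|a\|_\Sigma^2=\langle a,\Sigma^{-1}a\rangle$. The posterior density is
\begin{equation}\label{eq:post}
\rho_\infty(u)\propto e^{-\Phi_R(u)},\qquad
\Phi_R(u)=\tfrac12\|y-\G(u)\|_\Gamma^2+\tfrac12\|u\|_{\Gamma_0}^2 .
\end{equation}
For a linear model $\G(u)=Au$, set $B=(A^\top\Gamma^{-1}A+\Gamma_0^{-1})^{-1}$ and $u_0=BA^\top\Gamma^{-1}y$. Then
\begin{equation}\label{eq:lin}
\nabla\Phi_R(u)=B^{-1}(u-u_0),\qquad \rho_\infty=\N(u_0,B).
\end{equation}

\citet{GHLS}, hereafter GHLS, proposed sampling \eqref{eq:post} with Langevin particles preconditioned by their empirical covariance. The corresponding mean-field equation is
\begin{equation}\label{eq:FP}
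\partial_t\rho=\nabla\cdot\bigl(\CC(\rho)(\nabla\rho+\rho\nabla\Phi_R)\bigr).
\end{equation}
Here and below $m(\rho)$ and $\CC(\rho)$ are the mean and covariance of $\rho$.

Their main convergence theorem, announced among their contributions and proved as their Corollary~5, says that the posterior is a global attractor in the linear case. Precisely, if \eqref{eq:lin} holds and the relative entropy $\KL(\rho_0\|\rho_\infty)=\int\rho_0\ln(\rho_0/\rho_\infty)$ is finite, then every solution converges to $\rho_\infty$ exponentially fast, in relative entropy and in $L^1$. Our purpose is to simplify the proof of this theorem.

\subsection{Literature Review}

The proof in GHLS has two halves. The first is a conditional estimate, their Proposition~2: if $\Phi_R$ is strongly convex and the covariance stays uniformly positive definite, then the solution converges exponentially. This rests on the entropy dissipation identity and on the logarithmic Sobolev inequality of \citet{BE}. The second half derives a matrix Riccati equation for the covariance in the linear case, and from it the required lower bound.

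The work closest to ours is that of \citet{CV}. Starting from the Riccati equation, they find the Gaussian transition kernel of the linear problem and estimate the fundamental matrix of the drift. From these they deduce stability in Wasserstein distance. The representation of $\rho_t$ in Lemma~\ref{lem:id} is equivalent to their kernel formula, and \eqref{eq:MCM} is a form of their identity for the fundamental matrix. \citet{BEHMS} use an affine normalization to split the linear problem into moment equations and an Ornstein--Uhlenbeck flow for the shape. They obtain entropy decay at a rate independent of $B$. The idea of an affine change of variables is therefore not ours. What we add is a derivation that bypasses the moment equations, and the observation that the same map should be applied to the posterior. The map then cancels from the relative entropy and never has to be estimated.

For non-Gaussian posteriors, uniform lower bounds on the covariance were proved under various hypotheses by \citet{RS}, \citet{TC} and \citet{EF}. These results cover the linear case, and all three obtain entropy decay through dissipation and a logarithmic Sobolev inequality. For the passage from particles to \eqref{eq:FP}, see \citet{DL} and \citet{Vaes}.

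Our Lemma~\ref{lem:smooth} is classical. It combines the data processing inequality with the heat-flow case of the entropy--cost inequality; see \citet{BGL}, and Y.~Wu's proof of the Gaussian HWI inequality as presented by \citet{RaSa}.

\subsection{Our Contribution}

\begin{itemize}
\item For linear $\G$ we prove the exact identity
\[
\KL(\rho_t\|\rho_\infty)=\KL(\rho_0*g_t\,\|\,\rho_\infty*g_t),\qquad g_t=\N\bigl(0,(e^{2t}-1)\CC(\rho_0)\bigr).
\]
\item We deduce the theorem of GHLS from this identity and the inequalities of Jensen and Pinsker. The entropy is never differentiated, so the proof applies directly to measure-valued solutions. It gives the optimal exponent and also covers initial laws of infinite entropy.
\item We recover the moment formulas and Gaussian solutions of GHLS as consequences.
\item For completeness we prove their conditional nonlinear estimate, which our main proof does not use. That argument is a self-contained version of a classical one, and we do not claim that it is new or simpler than those known.
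\end{itemize}

Section~\ref{sec:DSS} fixes the notion of solution and proves the smoothing inequality. Subsection~\ref{ssec:LP} proves the main theorem, and Subsection~\ref{ssec:NP} treats nonlinear models. Section~\ref{sec:C} contains concluding remarks.

\section{Dynamical Systems Setting}\label{sec:DSS}

This section prepares two ingredients: a linear equation solved by both $\rho_t$ and $\rho_\infty$, and an inequality for Gaussian convolutions.

\subsection{The Frozen Equation}

Given a continuous path $C_t$ of positive semidefinite matrices, consider the linear equation
\begin{equation}\label{eq:frozen}
\partial_t\mu=\nabla\cdot\bigl(C_t(\nabla\mu+\mu\nabla\Phi_R)\bigr).
\end{equation}
A \emph{solution} is a weakly continuous curve $(\mu_t)_{t\ge0}$ of probability measures, with finite and continuous first and second moments, such that
\begin{equation}\label{eq:weak}
\frac{\rd}{\rd t}\int\varphi\,\rd\mu_t
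=\int\bigl(\partial_t\varphi-\langle C_t\nabla\Phi_R,\nabla\varphi\rangle+C_t:D^2\varphi\bigr)\,\rd\mu_t
\end{equation}
for every $\varphi(t,u)$ of class $C^{1,2}$ with compact support in $u$. A solution of \eqref{eq:FP} is a solution $\rho_t$ of \eqref{eq:frozen} for which $C_t=\CC(\rho_t)$.

Since $\nabla\rho_\infty+\rho_\infty\nabla\Phi_R=0$, the constant curve $\rho_\infty$ solves \eqref{eq:frozen} for \emph{every} path $C_t$, including the covariance path of another solution.

\subsection{Gaussian Smoothing}

\begin{lemma}\label{lem:smooth}
Let $X\sim\mu$ and $Y\sim\nu$ be random vectors on one probability space, where $\nu$ has a density. If $g=\N(0,\Sigma)$ with $\Sigma$ positive definite, then
\[
\KL(\mu*g\,\|\,\nu*g)\le\min\Bigl\{\KL(\mu\|\nu),\ \tfrac12\E\|X-Y\|_\Sigma^2\Bigr\}.
\]
\end{lemma}

\begin{proof}
The function $(a,b)\mapsto a\ln(a/b)-a+b$ is convex and nonnegative. By Jensen's inequality, any random pair $(p,q)$ of probability densities therefore satisfies $\KL(\E p\|\E q)\le\E\,\KL(p\|q)$.

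For the first bound we may assume that $\mu$ has a density. Take $p=\mu(\cdot-Z)$ and $q=\nu(\cdot-Z)$ with $Z\sim g$, so that $\KL(p\|q)=\KL(\mu\|\nu)$. For the second, take $p=g(\cdot-X)$ and $q=g(\cdot-Y)$, so that $\KL(p\|q)=\frac12\|X-Y\|_\Sigma^2$. In both cases $\E p=\mu*g$ and $\E q=\nu*g$.
\end{proof}

To pass from entropy to $L^1$ we use, as GHLS do, Pinsker's inequality \citep{CT}: for any probability densities $p$ and $q$,
\begin{equation}\label{eq:Pinsker}
\tfrac12\|p-q\|_{L^1}^2\le\KL(p\|q).
\end{equation}

\section{Theoretical Properties}

We begin with the linear problem, since its treatment no longer depends on the nonlinear one. Throughout, $\rho_t$ is a solution of \eqref{eq:FP} and $C_t=\CC(\rho_t)$. The image of a measure $\mu$ under a map $S$ is written $S_\#\mu$.

\subsection{Linear Problem}\label{ssec:LP}

A linear drift can be removed by a linear change of coordinates. What remains is a pure diffusion driven by its own covariance, and that covariance must grow like $e^{2t}$.

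\begin{lemma}\label{lem:id}
Assume \eqref{eq:lin} and let $g_t=\N(0,(e^{2t}-1)C_0)$. For each $t\ge0$ there is an invertible affine map $S_t$ such that
\begin{equation}\label{eq:id}
(S_t)_\#\rho_t=\rho_0*g_t,\qquad (S_t)_\#\rho_\infty=\rho_\infty*g_t .
\end{equation}
\end{lemma}

\begin{proof}
Translate coordinates so that $u_0=0$. Let $M_t$ solve the linear equation
\begin{equation}\label{eq:M}
\dot M_t=M_tC_tB^{-1},\qquad M_0=I_d .
\end{equation}
As a fundamental matrix, $M_t$ is invertible. We take $S_tu=M_tu$.

Let $\mu_t$ be any solution of \eqref{eq:frozen}, and insert $\varphi=\exp(i\langle\xi,M_tu\rangle)$ in \eqref{eq:weak}. A cutoff and dominated convergence justify this, because $\nabla\Phi_R$ and $\partial_t\varphi$ grow at most linearly in $u$. By \eqref{eq:M} the first two terms on the right cancel, leaving
\[
\frac{\rd}{\rd t}\int\varphi\,\rd\mu_t=-\langle\xi,M_tC_tM_t^\top\xi\rangle\int\varphi\,\rd\mu_t .
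\]
The integral is the characteristic function of $(M_t)_\#\mu_t$ at $\xi$. Hence
\begin{equation}\label{eq:conv}
(M_t)_\#\mu_t=\mu_0*\N(0,\Sigma_t),\qquad \Sigma_t=2\int_0^tM_sC_sM_s^\top\,\rd s .
\end{equation}
This applies to both $\mu_t=\rho_t$ and $\mu_t=\rho_\infty$. Taking covariances in the first case gives
\[
\tfrac12\dot\Sigma_t=M_tC_tM_t^\top=C_0+\Sigma_t,\qquad \Sigma_0=0,
\]
so $\Sigma_t=(e^{2t}-1)C_0$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:lin}. Let $\rho_t$ be any solution of \eqref{eq:FP} with $C_0$ positive definite; this condition holds whenever $\KL(\rho_0\|\rho_\infty)<\infty$. Set
\[
D^2=d+\Tr(C_0^{-1}B)+\|m(\rho_0)-u_0\|_{C_0}^2 .
\]
Then, for all $t>0$,
\begin{equation}\label{eq:main}
\KL(\rho_t\|\rho_\infty)\le\min\Bigl\{\KL(\rho_0\|\rho_\infty),\ \frac{D^2}{2(e^{2t}-1)}\Bigr\},
\end{equation}
and consequently
\begin{equation}\label{eq:main2}
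\tfrac12\|\rho_t-\rho_\infty\|_{L^1}^2\le\KL(\rho_t\|\rho_\infty)\le\Bigl(\KL(\rho_0\|\rho_\infty)+\tfrac12D^2\Bigr)e^{-2t}.
\end{equation}
\end{theorem}

\begin{proof}
A law of finite relative entropy has a density. It is thus not carried by a hyperplane, and its covariance is positive definite.

Relative entropy is unchanged when the same invertible affine map is applied to both arguments. By Lemma~\ref{lem:id},
\begin{equation}\label{eq:KLid}
\KL(\rho_t\|\rho_\infty)=\KL(\rho_0*g_t\,\|\,\rho_\infty*g_t).
\end{equation}
Independent vectors $X\sim\rho_0$ and $Y\sim\rho_\infty$ satisfy $\E\|X-Y\|_{C_0}^2=D^2$, so Lemma~\ref{lem:smooth} gives \eqref{eq:main}. For \eqref{eq:main2}, add the first bound in \eqref{eq:main} to $e^{2t}-1$ times the second, and use \eqref{eq:Pinsker}.
\end{proof}

This completes the proof of the theorem of GHLS. The moment formulas and Gaussian solutions in their Lemma~3 and Proposition~4 follow from the same representation.

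\begin{corollary}
Assume \eqref{eq:lin}. Every $\rho_0$ with finite second moments and positive definite covariance is the initial value of exactly one solution of \eqref{eq:FP}. This solution is Gaussian if $\rho_0$ is, and in all cases
\begin{equation}\label{eq:mom}
C_t^{-1}=e^{-2t}C_0^{-1}+(1-e^{-2t})B^{-1},\qquad
\|m(\rho_t)-u_0\|_{C_t}=e^{-t}\|m(\rho_0)-u_0\|_{C_0}.
\end{equation}
\end{corollary}

\begin{proof}
Take $u_0=0$. For any solution, \eqref{eq:id} gives $M_tm(\rho_t)=m(\rho_0)$ and
\begin{equation}\label{eq:MCM}
M_tC_tM_t^\top=e^{2t}C_0,\qquad\text{that is,}\qquad M_t^\top C_0^{-1}M_t=e^{2t}C_t^{-1}.
\end{equation}
This proves the formula for the mean. By \eqref{eq:M} and \eqref{eq:MCM}, the derivative of $M_t^\top C_0^{-1}M_t$ is $2e^{2t}B^{-1}$, and integration gives the formula for $C_t^{-1}$. Thus $\rho_0$ determines $C_t$, then $M_t$, and then $\rho_t=(M_t^{-1})_\#(\rho_0*g_t)$. The last expression is Gaussian when $\rho_0$ is.

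For existence, define $C_t$ by \eqref{eq:mom} and $M_t$ by \eqref{eq:M}. Then $\dot C_t=2C_t-2C_tB^{-1}C_t$, so $M_tC_tM_t^\top$ has derivative $2M_tC_tM_t^\top$ and \eqref{eq:MCM} holds. Let $\mu_t$ be the law of the linear diffusion $\rd u=-C_tB^{-1}u\,\rd t+\sqrt{2C_t}\,\rd W$ started from $\rho_0$. It solves \eqref{eq:frozen}, and \eqref{eq:conv} gives $M_t\CC(\mu_t)M_t^\top=e^{2t}C_0$. Hence $\CC(\mu_t)=C_t$.
\end{proof}

\begin{remark}
The exponent in \eqref{eq:main2} is optimal: for $\rho_0=\N(m_0,B)$, identity \eqref{eq:KLid} gives $\KL(\rho_t\|\rho_\infty)=\frac12e^{-2t}\|m_0-u_0\|_B^2$. The hypothesis on $C_0$ is also necessary. If $C_0$ is singular, Lemma~\ref{lem:id} shows that each $\rho_t$ is carried by a hyperplane, and so is singular with respect to $\rho_\infty$.
\end{remark}

\subsection{Nonlinear Problem}\label{ssec:NP}

We now prove Proposition~2 of GHLS. Their argument differentiates $\ln\rho$, so it concerns positive regular solutions, and we work in the same setting. Call a solution \emph{classical} if it belongs to $C([0,\infty);L^1)$ and is positive and of class $C^{1,2}$ for $t>0$. We assume no decay of its derivatives and no upper bound on the Hessian of $\Phi_R$.

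\begin{proposition}
Let $\Phi_R\in C^2(\R^d)$ satisfy $D^2\Phi_R\ge\lambda I_d$ with $\lambda>0$. Let $\rho_t$ be a classical solution of \eqref{eq:FP} such that $\KL(\rho_0\|\rho_\infty)<\infty$ and $C_t\ge\alpha I_d$ for all $t$, with $\alpha>0$. Then
\[
\tfrac12\|\rho_t-\rho_\infty\|_{L^1}^2\le\KL(\rho_t\|\rho_\infty)\le e^{-2\alpha\lambda t}\,\KL(\rho_0\|\rho_\infty).
\]
\end{proposition}

The outline is that of GHLS. Step~1 justifies the dissipation inequality. Step~2 proves the inequality of \citet{BE} by the transport argument of \citet{CE}, with the familiar substitution of the triangular map of \citet{Knothe} for the optimal map.

\begin{proof}
Write $f=\rho/\rho_\infty$ and $H(t)=\KL(\rho_t\|\rho_\infty)$. Let $\chi(u)=\chi_1(u/R)$, where $\chi_1$ is smooth and compactly supported, takes values in $[0,1]$, and equals $1$ near the origin.

\emph{Step 1: dissipation.} Equation \eqref{eq:FP} reads $\rho_\infty\partial_tf=\nabla\cdot(\rho_\infty C_t\nabla f)$. For $N\ge1$, put $\beta(z)=z\ln(z/N)-z$ on $[0,N]$ and $\beta(z)=-N$ for $z\ge N$. This function is bounded and continuous, and
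\[
\beta''(z)=z^{-1}\mathbf 1_{z<N},\qquad (\beta')^2\le N\beta''.
\]
Multiply the equation by $\chi^2\beta'(f)$, integrate by parts, and apply Young's inequality to the term containing $\nabla\chi$. For $0<\varepsilon<1$ this gives
\[
\frac{\rd}{\rd t}\int\chi^2\beta(f)\rho_\infty
\le-(1-\varepsilon)\int\chi^2\beta''(f)\,|C_t^{1/2}\nabla f|^2\rho_\infty
+\frac N\varepsilon\int|C_t^{1/2}\nabla\chi|^2\rho_\infty .
\]
Integrate over $[s,t]$; continuity in $L^1$ allows $s=0$. Let $R\to\infty$, which removes the last term, and then let $\varepsilon\to0$. Since $\int f\rho_\infty=1$ at all times, we may replace $\beta(z)$ by $\beta(z)+(1+\ln N)z$. This function is bounded below by $-1/e$ and increases to $z\ln z$ as $N\to\infty$. Monotone convergence yields
\begin{equation}\label{eq:diss}
H(t)+\alpha\int_s^t\!\!\int\rho\,|\nabla\ln f|^2\,\rd u\,\rd r\le H(s),\qquad 0\le s<t .
\end{equation}

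\emph{Step 2: transport.} Fix a positive time. Let $F_i(\cdot\,|\,u_{<i})$ and $G_i(\cdot\,|\,u_{<i})$ be the conditional distribution functions of the $i$th coordinate given the earlier ones, under $\rho$ and $\rho_\infty$ respectively. Define $T_i(u_1,\dots,u_i)$ recursively by
\[
G_i(T_i\,|\,T_{<i})=F_i(u_i\,|\,u_{<i}).
\]
Then $T_\#\rho=\rho_\infty$. The conditional densities of $\rho_\infty$ are positive and continuous, because $\rho_\infty$ is positive, continuous and bounded by a multiple of a Gaussian. Hence $T_i$ is increasing and locally absolutely continuous in $u_i$ for almost every $u_{<i}$. Differentiating the $i$th relation in $u_i$ and multiplying over $i$ gives $\rho=\rho_\infty(T)\prod_i\partial_iT_i$ almost everywhere.

Put $w=T-u$. Using strong convexity, $\ln(1+z)\le z$ and $\nabla\Phi_R=\nabla\ln f-\nabla\ln\rho$, we obtain
\begin{align*}
\ln f&=\Phi_R(u)-\Phi_R(u+w)+\sum_i\ln(1+\partial_iw_i)\\
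&\le-\langle\nabla\Phi_R,w\rangle-\frac\lambda2|w|^2+\sum_i\partial_iw_i
\ \le\ \frac1{2\lambda}|\nabla\ln f|^2+\frac1\rho\sum_i\partial_i(\rho w_i).
\end{align*}
Multiply by $\chi\rho$, and integrate the $i$th term of the sum by parts along lines in the $i$th direction. Fubini--Tonelli applies because $\partial_iw_i\ge-1$ and $\int\rho|w|\le\int|u|(\rho+\rho_\infty)<\infty$. The sum contributes $-\int\rho\langle w,\nabla\chi\rangle=O(1/R)$. Since $\rho\ln f\ge-\rho_\infty/e$, Fatou's lemma gives
\begin{equation}\label{eq:LSI}
2\lambda\,\KL(\rho\|\rho_\infty)\le\int\rho\,|\nabla\ln f|^2 .
\end{equation}

\emph{Step 3: decay.} By \eqref{eq:diss}, $H$ is nonincreasing. Combining this with \eqref{eq:diss} and \eqref{eq:LSI} gives $(1+2\alpha\lambda(t-s))H(t)\le H(s)$. Iterate over $n$ equal subintervals of $[0,t]$, let $n\to\infty$, and apply \eqref{eq:Pinsker}.
\end{proof}

\section{Conclusions}\label{sec:C}

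Up to an affine change of coordinates, the linear mean-field ensemble Kalman sampler adds the same Gaussian noise to the initial law and to the posterior. The covariance of this noise grows like $e^{2t}$, so the relative entropy between the two laws decays like $e^{-2t}$. The preconditioned drift enters only through the change of coordinates, which explains why the rate does not depend on the conditioning of the problem.

The argument relies on the linearity of the drift. For non-Gaussian posteriors we still pass through a logarithmic Sobolev inequality, and we do not know an equally direct proof in that case.

\end{document}
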